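\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Limit laws across the bifurcation]{Normal and non-normal limit laws for nonstationary heterochaos baker maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A50, 60F05; Secondary 37D30, 60F17}
\keywords{nonstationary dynamical system, partial hyperbolicity, central limit theorem, Gaussian mixture}

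\begin{abstract}
We determine which sequences of heterochaos baker maps obey the central limit theorem (CLT). The parameters may vary arbitrarily in a compact set, and may cross the value at which the central Lyapunov exponent changes sign. The CLT holds for all uniformly H\"older sequences of observables if and only if the partial sums of the central exponents up to time $N$ contain no fall of order $N$ followed by a rise of order $N$ (Theorem~\ref{thm:crit}). The same quantity controls the error of normal approximation (Theorem~\ref{thm:error}). When the condition fails, non-normal limits occur, although the correlations are uniformly summable and the variance grows linearly. For a time-independent observable, the critical speed at which the parameter may vary is $k^{-1/2}$ (Theorem~\ref{thm:slow}). We prove the same criterion for a family of real analytic, volume preserving, partially hyperbolic maps (Theorem~\ref{thm:smooth}).
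\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nonstationary dynamical system is a sequence of compositions $T_{1,n}=T_n\circ\cdots\circ T_1$ in which the map may change at every step. The central limit theorem (CLT) is known for compositions of expanding maps \cite{CR07,NSV12,DH25}, of dispersing billiards \cite{DL25}, and of intermittent maps \cite{NTV18,FW26,HL26}. These results follow a common pattern. The compositions forget their past at a uniform rate, and the sums are asymptotically normal unless their variance grows too slowly.

Partially hyperbolic maps allow something new: the center may be contracted during one period of time and expanded during another. The heterochaos baker maps \cite{STY21,TY25} are the simplest family in which this can be studied. Their central Lyapunov exponent changes sign at one parameter value. A single map mixes exponentially away from this value \cite{T25} (see also \cite{AB26}), and at rate $n^{-3/2}$ at it \cite{TT26}.

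Lepp\"anen and Takahasi \cite{LT26} began the nonstationary theory. They proved exponential memory loss, a functional correlation bound and an error bound in the CLT. Their parameters lie in a compact part of the mostly expanding regime, subject to an admissibility condition that forces them together near the bifurcation; exceptions of density zero are discussed in a remark. For such sequences Fleming-V\'azquez and Wang \cite{FW26} deduced rates in the weak invariance principle (WIP). We know of no limit theorem for sequences that spend a positive fraction of time on each side of the bifurcation.

In this paper we treat all sequences, and find that the pattern described above breaks down. The correlations are always uniformly summable. Yet the CLT can fail with linearly growing variance, even for parameters that vary very slowly and stay arbitrarily close to a single value. We give a necessary and sufficient condition for it to hold.

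The mechanism is an echo. While the center contracts, random digits are stored in the central coordinate at smaller and smaller scales. If it later expands, the same digits return in reverse order. Two distant time windows then share a macroscopic amount of randomness. The alignment of the two windows is itself random, on the scale $\sqrt N$, and this makes the variance of the sum a random variable.

Our proofs use no inducing scheme. We condition on the central derivative along the orbit. The observations then form a locally dependent field on a random tree. The main estimate (Proposition~\ref{prop:vol}) says that balls in this tree have polynomial volume, whatever the parameters are. Conditioning on a driving walk is familiar from random walks in random scenery \cite{KS79} and generalized $(T,T^{-1})$ transformations \cite{DDKN23}. There, Gaussian mixtures arise from a recurrent walk, with variance of order $N^{3/2}$. Our situation is closer to a random walk on the affine group of a tree \cite{CKW94}, with a drift that depends on time.

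\subsection*{Organization of the paper}
Sections~\ref{sec:map} and~\ref{sec:results} contain the definitions and the results. In Section~\ref{sec:dyn} we code the dynamics by a tree and estimate its volume growth. Section~\ref{sec:error} approximates the sums by Gaussian mixtures and proves the error bound. The criterion is proved in Section~\ref{sec:crit}, slowly varying parameters are studied in Section~\ref{sec:slow}, and the real analytic family in Section~\ref{sec:smooth}.

\subsection{The heterochaos baker map}\label{sec:map}
Fix an integer $M\ge2$, and let $m$ be the Lebesgue measure on $X=[0,1]^2$. For $0<a<1/M$ define, up to a null set,
\[
f_a(x_u,x_c)=\begin{cases}
\Bigl(\dfrac{x_u-ia}{a},\ \dfrac{x_c+i}{M}\Bigr)&\text{if }ia\le x_u<(i+1)a,\ \ 0\le i<M,\\[3mm]
\Bigl(\dfrac{x_u-Ma}{1-Ma},\ Mx_c\bmod 1\Bigr)&\text{if }x_u\ge Ma.
\end{cases}
\]
This map preserves $m$ and is a skew product over an expanding map $\tau_a$ of the first coordinate. Its Lyapunov exponent in the central direction $x_c$ is $(1-2Ma)\log M$. The center is mostly expanding for $a<\frac1{2M}$, neutral for $a=\frac1{2M}$, and mostly contracting for $a>\frac1{2M}$.

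\subsection{Statements of results}\label{sec:results}
Let $(a_k)_{k\ge1}$ be any sequence such that
\begin{equation}\label{eq:compact}
\delta\le Ma_k\le1-\delta\quad\text{for some }\delta>0\text{ and all }k.
\end{equation}
Put $T_k=f_{a_k}$, $T_{1,0}=\mathrm{id}$, and
\begin{equation}\label{eq:Lambda}
h_n=\sum_{k=1}^n(2Ma_k-1),\qquad
\Lambda_N=\max_{0\le k\le j\le l\le N}\min\{h_j-h_k,\ h_j-h_l\}.
\end{equation}
Thus $-h_n\log M$ is the sum of the first $n$ central exponents, and $\Lambda_N$ is the largest amount of average contraction that is built up and then undone before time $N$. Expansion followed by contraction does not contribute.

Fix $\theta\in(0,1]$. Let $\cG$ be the Banach space of sequences $g=(g_k)_{k\ge0}$ of real functions on $X$ with $\|g\|=\sup_k\|g_k\|_{C^\theta}<\infty$. A single function is identified with a constant sequence. Set
\[
\xi_k=\Bigl(g_k-\int g_k\,dm\Bigr)\circ T_{1,k},\qquad S_N=\sum_{k=0}^{N-1}\xi_k,\qquad\sigma_N^2=\int S_N^2\,dm.
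\]
For every parameter sequence and every $q<\infty$ we will show that
\begin{equation}\label{eq:basic}
\sup_k\sum_{l\ge0}\Bigl|\int\xi_k\xi_l\,dm\Bigr|\le C\|g\|^2,\qquad\|S_N\|_{L^q(m)}\le C_q\|g\|\sqrt N.
\end{equation}

Let the initial point be distributed according to a probability measure $\mu\ll m$. We say that $g$ \emph{satisfies the CLT} if every limit point of the laws of $S_N/\sqrt N$ is a centered normal law, possibly degenerate. We say that $g$ \emph{satisfies the WIP} if every limit point in $C[0,1]$ of the polygonal processes $t\mapsto S_{Nt}/\sqrt N$ is a centered Gaussian process with independent increments. Both families are always tight, and their limit points do not depend on $\mu$ (Section~\ref{sec:measure}). If $\liminf\sigma_N^2/N>0$, the CLT just says that $S_N/\sigma_N$ converges in law to a standard normal variable $Z$. If the CLT fails, this convergence fails too. We write
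\[
\psi(x_u,x_c)=\cos2\pi x_c.
\]

\begin{thm}[Criterion for the CLT]\label{thm:crit}
For any sequence satisfying \eqref{eq:compact}, the following are equivalent:
\begin{itemize}
\item[(a)] $\Lambda_N=o(N)$;
\item[(b)] every $g\in\cG$ satisfies the CLT;
\item[(c)] every $g\in\cG$ satisfies the WIP;
\item[(d)] $\psi$ satisfies the WIP.
\end{itemize}
If they fail, then the CLT fails on an open dense subset of $\cG$, and it fails for some $g\in\cG$ with $\sigma_N^2\ge N/2$ for all $N$.
\end{thm}

\begin{thm}[Error bound]\label{thm:error}
Suppose that $\mu$ has a $\theta$-H\"older density $\rho$. There is $C$, depending only on $M,\delta,\theta$ and $\|\rho\|_{C^\theta}$, such that for $\|g\|\le1$, $N\ge2$ and $\varphi\in C^3(\bR)$ with $|\varphi'|,|\varphi''|,|\varphi'''|\le1$,
\[
\biggl|\int\varphi\Bigl(\frac{S_N}{\sqrt N}\Bigr)d\mu-\bE\varphi\Bigl(\frac{\sigma_NZ}{\sqrt N}\Bigr)\biggr|\le C\biggl(\sqrt{\frac{\Lambda_N}N}+\frac{\log N}{\sqrt N}\biggr).
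\]
\end{thm}

\begin{cor}\label{cor}
\textup{(a)} If $(a_1+\dots+a_n)/n$ converges, then every $g\in\cG$ satisfies the CLT and the WIP. This applies to almost every realization of any stationary sequence of parameters satisfying \eqref{eq:compact}, whatever the mean central exponent.

\textup{(b)} Let $A\subset(0,\frac1M)$ be compact. The CLT holds for all sequences in $A$ and all $g\in\cG$ if and only if $A\subset(0,\frac1{2M}]$ or $A\subset[\frac1{2M},\frac1M)$. In that case $\Lambda_N\equiv0$.
\end{cor}

The counterexamples in Theorem~\ref{thm:crit} use observables that depend on time. For a fixed observable one may hope that slow variation of the parameter restores the CLT, as in the quasistatic theory of expanding maps \cite{DS17}. We find the exact order of slowness that is needed.

\begin{thm}[Slowly varying parameters]\label{thm:slow}
\textup{(a)} If \eqref{eq:compact} holds and $\sum_{k\le N}|a_{k+1}-a_k|=o(\sqrt N)$, in particular if $|a_{k+1}-a_k|=o(k^{-1/2})$, then every $g\in C^\theta(X)$ satisfies the CLT.

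\textup{(b)} For every $\eta>0$ there is a sequence satisfying \eqref{eq:compact} and
\[
\Bigl|a_k-\frac1{2M}\Bigr|\le\eta,\qquad|a_{k+1}-a_k|\le\eta k^{-1/2}\qquad(k\ge1)
\]
for which the CLT fails on an open dense subset of $C^\theta(X)$. For $g=\psi$ we have $\sigma_N^2\ge N/2$ and, along a subsequence,
\begin{equation}\label{eq:limit}
\frac{S_N}{\sqrt N}\longrightarrow\Bigl(c_1+c_2\int_0^1\cos(c_3\mathsf B_t)\,dt\Bigr)^{1/2}Z\quad\text{in law}.
\end{equation}
Here $c_1,c_2,c_3>0$, and $\mathsf B$ is a standard Brownian motion independent of $Z$.
\end{thm}

In particular, the CLT for nearby maps in \cite[Theorem~1.4]{LT26} has no analogue at the neutral parameter.

The discontinuities of $f_a$ are not responsible for these phenomena. Let $\Gamma$ be a cocompact lattice in $\mathrm{SL}_2(\bR)$, and let $Y=\mathrm{SL}_2(\bR)/\Gamma$ carry the Haar probability measure $\nu$. For $|a|\le1$ define a map of $(\bR/\bZ)\times Y$ by
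\[
\hat f_a(x,y)=\bigl(100x,\ P(a+\cos2\pi x)\,y\bigr),\qquad P(t)=\begin{pmatrix}e^{t/2}&e^{t/2}\\0&e^{-t/2}\end{pmatrix}.
\]
This is a real analytic, volume preserving local diffeomorphism. It is partially hyperbolic with center tangent to $Y$, and its central exponents are $0,\pm a$. For $T_k=\hat f_{a_k}$ define $\cG$, $S_N$ and the CLT as above, with $\mu=m$ the normalized volume. Define $\Lambda_N$ by \eqref{eq:Lambda}, now with $h_n=a_1+\dots+a_n$.

\begin{thm}[A real analytic family]\label{thm:smooth}
For every sequence $(a_k)$ in $[-1,1]$, the compositions of the maps $\hat f_{a_k}$ satisfy \eqref{eq:basic}. Every $g\in\cG$ satisfies the CLT if and only if $\Lambda_N=o(N)$. Otherwise the CLT fails on an open dense subset of $\cG$.
\end{thm}

\begin{remark}
The positive statements on the CLT extend to vector-valued observables by the Cram\'er--Wold device. Theorem~\ref{thm:error} uses smooth test functions, so for admissible sequences it does not supersede the Wasserstein bound of \cite{LT26}; we do not claim that its rate is optimal. We do not address normalizations smaller than $\sqrt N$, nor perturbations that leave the families $f_a$ and $\hat f_a$.
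\end{remark}

\section{Dynamics of the central coordinate}\label{sec:dyn}

In this section we represent the orbit by a walk and a family of digits. We then bound the number of times at which the central coordinate can be close to its value at a given time. In Sections~\ref{sec:dyn}--\ref{sec:slow} we assume $\|g\|\le1$ in all estimates; the general case follows by scaling. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $M,\delta,\theta$ and on their subscripts. We write $\|\cdot\|_q$ for the $L^q$ norm, and intervals of times are sets of integers.

\subsection{Coding by a tree}\label{sec:coding}
The following is a probabilistic form of the Dyck coding of \cite{TY25}. Put $p_k=Ma_k$. Let $\epsilon=(\epsilon_k)_{k\ge1}$ be independent signs with $\bP(\epsilon_k=1)=p_k$. Independently, let $(\zeta_v)_{v\in\bZ}$ be independent uniform digits in $\{0,\dots,M-1\}$. Let $\iota_k$ be the inverse branch of $\tau_{a_k}$ onto $[\zeta_ka_k,(\zeta_k+1)a_k]$ if $\epsilon_k=1$, and onto $[Ma_k,1]$ if $\epsilon_k=-1$. Set
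\[
H_n=\epsilon_1+\dots+\epsilon_n,\qquad W_n=H_n-h_n\qquad(n\ge0),
\]
so that $\bE W_n=0$, and set $H_n=n$ for $n<0$. For $k\ge0$ and $i\ge1$ let
\[
v_i(k)=\max\{v\le k\colon H_{v-1}=H_k-i\}.
\]
We call $(\zeta_{v_i(k)})_{i\ge1}$ the \emph{stack} at time $k$. Step $k$ puts $\zeta_k$ on top of the stack if $\epsilon_k=1$, and removes the top digit otherwise. Define
\[
x^{k,s}=\Bigl(\iota_{k+1}\circ\dots\circ\iota_{k+s}(0),\ \sum_{i=1}^s\zeta_{v_i(k)}M^{-i}\Bigr),\qquad s\ge0.
\]
Then $x=\lim_sx^{0,s}$ has law $m$, and $|T_{1,k}(x)-x^{k,s}|\le2(1-\delta)^s$ almost surely.

For $k\le l$ let
\[
D(k,l)=D(l,k)=H_k+H_l-2\min_{[k,l]}H.
\]
This is the pseudometric of the tree coded by $H$ (see \cite{LG05}). We have $D(k,l)\le|k-l|$ and $D(v_i(k),k)=i-1$. If $D(k,l)=0$, the stacks at times $k$ and $l$ coincide.

Let $\bE_\epsilon$ denote conditional expectation given $\epsilon$. For $s\ge1$ put
\[
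Y_{k,s}=g_k(x^{k,s})-g_k(x^{k,s-1}),\qquad U_{k,s}=\bE_\epsilon Y_{k,s}-\bE Y_{k,s},\qquad F_{k,s}=Y_{k,s}-\bE_\epsilon Y_{k,s}.
\]
These variables are bounded by $C\lambda^s$, where $\lambda=(1-\delta)^\theta$, and $\xi_k=\sum_s(U_{k,s}+F_{k,s})$. We record two properties.
\begin{itemize}
\item[(P1)] Given $\epsilon$, the variable $Y_{k,s}$ depends only on the digits with index in
\[
I_s(k)=\{v_1(k),\dots,v_s(k)\}\cup\{k+1,\dots,k+s\}.
\]
Every $v\in I_s(k)$ satisfies $D(v,k)\le s$.
\item[(P2)] Given $\epsilon$, the stack at time $k$ and the digits $\zeta_v$, $v>k$, are independent and uniform. Hence $U_{k,s}$ depends only on $\epsilon_{k+1},\dots,\epsilon_{k+s}$. For $k\le l$, the covariance $\bE_\epsilon[F_{k,s}F_{l,s'}]$ depends only on $\epsilon_{k+1},\dots,\epsilon_{l+s+s'}$.
\end{itemize}
Finally, we write
\[
S_N=U_N+F_N,\qquad U_N=\bE_\epsilon S_N,\qquad V_N=\bE_\epsilon F_N^2.
\]

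\subsection{Volume growth}
A drift that depends on the position can trap a walk near a boundary, at distance $r$, for a time exponential in $r$. The next lemma shows that a drift depending only on time cannot. We state it in a form that also covers Section~\ref{sec:smooth}.

\begin{lemma}\label{lem:green}
Let $\omega_1,\dots,\omega_{n_0}$ be independent random variables with finitely many values. Suppose that each has two distinguished values, called high and low, of probability $\delta$ each. Let $z_n=z_n(\omega_1,\dots,\omega_n)$, $0\le n\le n_0$, be real and satisfy $|z_{n+1}-z_n|\le3$. Assume that changing any one of $\omega_1,\dots,\omega_n$ from high to low decreases $z_n$ by at least $1$. Then for all integers $q,r\ge1$,
\[
\bigl\|\#\{n\colon z_0,\dots,z_n\ge0,\ z_n<r\}\bigr\|_q\le C_qr^3,
\]
where $C_q$ depends only on $q$ and $\delta$.
\end{lemma}

\begin{proof}
Let $K=Ar^3$, where $A\ge40/\delta$ is a large integer. We first show that, conditionally on $\omega_1,\dots,\omega_n$,
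\begin{equation}\label{eq:ratio}
\bP(z_{n+K}<r)\le2\,\bP(z_{n+K}<0)+2e^{-cAr}.
\end{equation}
Condition further on the set of indices in $(n,n+K]$ whose variable is high or low, and on the values of the other variables. By Hoeffding's inequality, the size $K'$ of this set is at least $\delta K$ outside an event of probability $e^{-2\delta^2K}$. Let $\pi_i(y)$ be the probability that $z_{n+K}<y$, given that exactly $i$ of these $K'$ variables are high. Deleting $r$ random elements from a uniform $i$-subset gives a uniform $(i-r)$-subset. Hence $\pi_i(r)\le\pi_{i-r}(0)$. Since $K'\ge40r^2$, for $i\ge K'/2-K'/(40r)$ we have
\[
\binom{K'}{i}\le\Bigl(\frac{1+1/(10r)}{1-1/(10r)}\Bigr)^r\binom{K'}{i-r}\le2\binom{K'}{i-r}.
\]
The smaller values of $i$ have total probability at most $e^{-K'/(800r^2)}$. Summing over $i$ gives \eqref{eq:ratio}.

Let $\sigma$ be the first $n$ with $z_n<0$, and put $G(r)=\sum_{n\le n_0}\bP(\sigma>n,\ z_n<r)$. If $z_n<r$, then $z_{n-K}<4K$. So for $n\ge K$, \eqref{eq:ratio} applied at time $n-K$ yields
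\[
\bP(\sigma>n,\ z_n<r)\le2\,\bP(n-K<\sigma\le n)+2e^{-cAr}\,\bP(\sigma>n-K,\ z_{n-K}<4K).
\]
Summing over $n$, we get $G(r)\le3K+2e^{-cAr}G(4K)$. The number $G_*=\sup_rG(r)/r^3$ is finite, because $G\le n_0+1$. It satisfies
\[
G_*\le3A+G_*\sup_{r\ge1}128A^3r^6e^{-cAr}.
\]
For $A$ large, depending only on $\delta$, the supremum is at most $1/2$. Then $G_*\le6A$.

The hypotheses are preserved when we condition on $\omega_1,\dots,\omega_n$ and shift time by $n$. Expanding the $q$th power of the count as a sum over ordered times, we therefore bound its expectation by $q!\,(6Ar^3)^q$.
\end{proof}

\begin{prop}[Volume growth]\label{prop:vol}
Let $b_k(r)=\#\{l\ge0\colon D(k,l)\le r\}$. For all $k,r\ge0$ and $q\ge1$,
\[
\|b_k(r)\|_q\le C_q(r+1)^3.
\]
\end{prop}

\begin{proof}
Split each of the two outcomes of every $\epsilon_n$ into two parts, one of which has probability $\delta$. Lemma~\ref{lem:green} then applies to $z_n=H_{k+n}-H_k+r$ and to $z_n=H_{k-n}-H_k+r$, with any finite horizon. If $D(k,l)\le r$, the relevant process is nonnegative up to time $|l-k|$, and is at most $2r$ at that time.
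\end{proof}

\subsection{Pairs on opposite sides of a given time}\label{sec:pairs}
Let $J=[j_-,j_+]\subset[0,N]$ contain $|J|$ integers, and let $j\in J$. Put
\[
\Delta^-=H_j-\min_{[j_-,j]}H,\qquad\Delta^+=H_j-\min_{[j,j_+]}H,\qquad\Delta=\min\{\Delta^-,\Delta^+\}.
\]
Define $\bar\Delta^\pm$ and $\bar\Delta$ in the same way with $h$ in place of $H$. Then $\bar\Delta\le\min\{\Lambda_N,|J|\}$. For $i\ge0$ let
\[
t_i^-=\sup\{0\le n\le j\colon H_n\le H_j-i\},\qquad t_i^+=\inf\{n\ge j\colon H_n\le H_j-i\}.
\]
Both times lie in $J$ if and only if $i\le\Delta$, and then $D(t_i^-,t_i^+)=0$. The \emph{index} of a pair $k\le j\le l$ is
\[
i=H_j-\max\Bigl\{\min_{[k,j]}H,\ \min_{[j,l]}H\Bigr\}.
\]
For such a pair $k\le t_i^-$ and $t_i^+\le l$, and the definition of $D$ gives
\begin{equation}\label{eq:median}
D(k,l)=D(k,t_i^-)+D(t_i^+,l).
\end{equation}
Let $n_i(r)$ be the number of pairs in $J$ with index $i$ and $D(k,l)\le r$.

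\begin{lemma}\label{lem:pairs}
For $r\ge1$ we have $\|n_i(r)\|_2\le Cr^6$ and
\[
\Bigl\|\sum_in_i(r)\Bigr\|_2\le Cr^6\bigl(\min\{\Lambda_N,|J|\}+|J|^{1/2}\bigr).
\]
\end{lemma}

\begin{proof}
The walks read forward and backward from time $j$ are independent. By \eqref{eq:median}, the strong Markov property at $t_i^\pm$ and the proof of Proposition~\ref{prop:vol},
\[
\|n_i(r)\|_2\le Cr^6\,\bP(\Delta^-\ge i)^{1/2}\,\bP(\Delta^+\ge i)^{1/2}.
\]
Hoeffding's maximal inequality gives $\bP(\Delta^\pm\ge\bar\Delta^\pm+y)\le e^{-y^2/(2|J|)}$. Use this for the side on which $\bar\Delta^\pm=\bar\Delta$, and sum over $i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:error}}\label{sec:error}

We first show that $S_N$ is always close in law to the mixture $U_N+V_N^{1/2}Z$. We then estimate the fluctuations of $V_N$, and finally change the initial measure.

\subsection{Approximation by a Gaussian mixture}
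We need a standard lemma on local dependence (cf.\ \cite{BKR89,Jan88}). Let $(X_i)$ be countably many centered variables with $|X_i|\le\beta_i$ and $\sum\beta_i<\infty$. Suppose that $X_i$ is a function of a nonempty subset $I_i$ of a family of independent variables. Write $i\sim i'$ if $I_i\cap I_{i'}\ne\emptyset$. Let $\Theta_n$ be the sum of $\beta_{i_1}\cdots\beta_{i_n}$ over all $n$-tuples that are connected for $\sim$. We denote the $n$th cumulant by $\cum_n$.

\begin{lemma}\label{lem:stein}
The sum $S=\sum X_i$ satisfies $|\cum_n(S)|\le C_n\Theta_n$ and
\[
|\bE\varphi(S)-\bE\varphi(\|S\|_2Z)|\le C\|\varphi'''\|_\infty\Theta_3.
\]
\end{lemma}

\begin{proof}
The joint cumulant of a disconnected tuple vanishes, which gives the first bound. For the second, let $A_i=\sum_{i'\sim i}X_{i'}$. Since $S-A_i$ is independent of $X_i$, Taylor's formula gives
\[
\bE[X_if(S)]=\sum_{i'\sim i}\bE[X_iX_{i'}f'(S)]+O\Bigl(\|f''\|_\infty\,\beta_i\Bigl(\sum_{i'\sim i}\beta_{i'}\Bigr)^2\Bigr).
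\]
In each term, remove from $S$ the variables adjacent to $i$ or $i'$, factor the expectation, and put them back. This shows that
\[
|\bE[Sf(S)]-\bE[S^2]\,\bE f'(S)|\le C\|f''\|_\infty\Theta_3.
\]
Let $Z'=\|S\|_2Z$ be independent of $S$, and take $f(s)=t^{-1/2}\varphi'(\sqrt t\,s+\sqrt{1-t}\,Z')$. We find that the derivative of $t\mapsto\bE\varphi(\sqrt t\,S+\sqrt{1-t}\,Z')$ on $(0,1)$ is bounded by $C\|\varphi'''\|_\infty\Theta_3$.
\end{proof}

\begin{prop}\label{prop:mix}
The following hold for all parameter sequences, with $Z$ independent of $\epsilon$.
\begin{itemize}
\item[(a)] The bounds \eqref{eq:basic} hold, and $\|S_l-S_k\|_q\le C_q\sqrt{l-k}$ for $k\le l$.
\item[(b)] $\|\cum_n(F_N\mid\epsilon)\|_q\le C_{n,q}N$ for $n\ge2$. In particular $\|V_N\|_q\le C_qN$.
\item[(c)] $\bigl|\bE\varphi(S_N/\sqrt N)-\bE\varphi\bigl((U_N+V_N^{1/2}Z)/\sqrt N\bigr)\bigr|\le C\|\varphi'''\|_\infty N^{-1/2}$.
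\item[(d)] $\bigl|\bE\varphi(S_N/\sqrt N)-\bE\varphi(\sigma_NZ/\sqrt N)\bigr|\le C\|\varphi'''\|_\infty N^{-1/2}+\|\varphi''\|_\infty\|V_N-\bE V_N\|_1/N$.
\end{itemize}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:stein} to the variables $F_{k,s}$, conditionally on $\epsilon$. Suppose that $(k_1,s_1),\dots,(k_n,s_n)$ is connected, and let $s=s_1+\dots+s_n$. By (P1), $D(k_1,k_i)\le2s$ for all $i$. Hence
\[
\Theta_n\le C_n\sum_{k<N}\sum_{s\ge1}s^n\lambda^sb_k(2s)^{n-1},
\]
and $\|\Theta_n\|_q\le C_{n,q}N$ by Proposition~\ref{prop:vol}. This proves (b) and (c). By (P2), the lemma also applies to the variables $U_{k,s}$, with $\Theta_n\le C_nN$.

The $q$th moment of a centered variable is a sum of products of at most $q/2$ cumulants. So $\|F_N\|_q+\|U_N\|_q\le C_q\sqrt N$, and the same argument applies to any interval of times. By (P1) and (P2),
\begin{equation}\label{eq:cov}
|\bE\xi_k\xi_l|\le C\sum_{r\ge1}r\lambda^r\,\bP(D(k,l)\le r).
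\end{equation}
Summing over $l$ completes the proof of (a).

For (d), we use that the derivative of $v\mapsto\bE\varphi(u+\sqrt vZ)$ is bounded by $\|\varphi''\|_\infty$. This allows us to replace $V_N$ by $\bE V_N$ in (c). Then apply Lemma~\ref{lem:stein} to $U_N$, and note that $\sigma_N^2=\bE U_N^2+\bE V_N$.
\end{proof}

\subsection{Fluctuations of the conditional variance}\label{sec:fluct}

\begin{prop}\label{prop:var}
For $N\ge2$ we have $\|V_N-\bE V_N\|_2\le C(\sqrt{N\Lambda_N}+\sqrt N\log N)$.
\end{prop}

\begin{proof}
For $s,s'\ge1$ put $r=s+s'$ and $c_{kl}=2\bE_\epsilon[F_{k,s}F_{l,s'}]$. Then $V_N=\sum_{s,s'}V^{s,s'}$, where
\[
V^{s,s'}=\frac12\sum_{k<N}c_{kk}+\sum_{k<l<N}c_{kl}.
\]
By (P1), $|c_{kl}|\le C\lambda^r\one\{D(k,l)\le r\}$. By (P2), the first sum has variance at most $Cr\lambda^{2r}N$.

Group the pairs $k<l$ according to the smallest dyadic interval $[u2^t,(u+1)2^t)$ that contains both. Let $j$ be its midpoint and $J$ its intersection with $[0,N)$. The corresponding part of the second sum is
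\begin{equation}\label{eq:BJ}
B_J=\sum_{k,l\in J,\ k<j\le l}c_{kl}.
\end{equation}
Only the scales $1\le t\le1+\log_2N$ occur, and at most $2N2^{-t}$ intervals occur at scale $t$. By (P2), each $B_J$ is independent of all but $Cr$ of the others of the same scale. So Lemma~\ref{lem:pairs} gives
\begin{equation}\label{eq:scale}
\Bigl\|\sum_{J\text{ of scale }t}(B_J-\bE B_J)\Bigr\|_2\le Cr^7\lambda^r\sqrt N\bigl(\min\{\Lambda_N2^{-t/2},2^{t/2}\}+1\bigr).
\end{equation}
The sum over $t$ of the minimum is at most $C\sqrt{\Lambda_N}$. It remains to sum over $t$, $s$ and $s'$.
\end{proof}

\subsection{Change of the initial measure}\label{sec:measure}
The next lemma is a quantitative form of a principle due to Eagleson \cite{Eag76}.

\begin{lemma}\label{lem:measure}
Let $\rho\in C^\theta(X)$, and let $\Psi\colon\bR^N\to\bR$ be Lipschitz for the maximum norm. Then the covariance of $\rho(x)$ and $\Psi(S_1,\dots,S_N)$ is at most $C\|\rho\|_{C^\theta}\Lip(\Psi)$ in absolute value.
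\end{lemma}

\begin{proof}
Up to a constant, $\rho(x)$ is the sum over $s\ge1$ of $\rho_s=\rho(x^{0,s})-\rho(x^{0,s-1})$, and $|\rho_s|\le C\|\rho\|_{C^\theta}\lambda^s$. Fix $s$. Replace the digits with index in $I_s(0)$ by independent copies, and delete the terms $\xi_k$ with $k<s$. Call the resulting sums $\tilde S_n$.

Condition on $\epsilon_1,\dots,\epsilon_s$ and on the original digits. More precisely, condition only on those original digits that were replaced. The new stack at time $s$ is still uniform, and independent of the later steps and digits. Hence $(\tilde S_n)$ is independent of $\rho_s$. By (P1),
\[
\bE\max_n|S_n-\tilde S_n|\le Cs+C\sum_{s'\ge1}\lambda^{s'}\bE b_0(s+s')\le Cs^3.
\]
So the covariance with $\rho_s$ is at most $Cs^3\lambda^s\|\rho\|_{C^\theta}\Lip(\Psi)$, which is summable in $s$.
\end{proof}

Theorem~\ref{thm:error} follows from Proposition~\ref{prop:mix}(d), Proposition~\ref{prop:var} and Lemma~\ref{lem:measure}. \qed

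\medskip
By Proposition~\ref{prop:mix}(a) and Kolmogorov's criterion, the polygonal processes are tight under $m$. Every density is an $L^1$ limit of H\"older densities. So Lemma~\ref{lem:measure} shows that these processes are tight, with the same limit points, under every $\mu\ll m$. From now on we take $\mu=m$. All moments then converge along any subsequence that converges in law.

\section{Proof of Theorem~\ref{thm:crit}}\label{sec:crit}

Clearly (c) implies (b) and (d). We show that (a) implies (c), and that (b) and (d) both fail when (a) does.

\subsection{Sufficiency}
Assume (a). The bound in Theorem~\ref{thm:error} is uniform in $g$, so we may apply it to $(w_kg_k)$, where $w_k$ is a step function of $k/N$. It follows that every limit process is centered Gaussian. By \eqref{eq:cov} and Lemma~\ref{lem:pairs},
\[
\sum_{k<j\le l<N}|\bE\xi_k\xi_l|\le C(\Lambda_N+\sqrt N)=o(N)
\]
uniformly in $j$. Hence its increments are uncorrelated, and (c) holds.

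\subsection{Failure of the invariance principle}\label{sec:wip}
For $g=\psi$ we have $U_N=0$, and
\begin{equation}\label{eq:psi}
\kappa_{kl}:=\bE_\epsilon[\xi_k\xi_l]=\tfrac12\one\{D(k,l)=0\}.
\end{equation}
Indeed, if $D(k,l)=0$ the two stacks coincide. Otherwise the top digit of one stack does not belong to the other. Averaging over this digit gives zero, since $\sum_{i=0}^{M-1}\cos(2\pi(i+y)/M)=0$ for all $y$.

Suppose that (a) fails. Then there are $\eta>0$, an infinite set of integers $N$, and times $j=j(N)$ such that $\bar\Delta\ge\eta N$ for $J=[0,N-1]$. We restrict attention to these $N$, and let constants depend on the parameter sequence. Since $|h_{n+1}-h_n|\le1$, we may assume that $j/N\to t_*\in[\eta,1-\eta]$. The pairs $(t_i^-,t_i^+)$ with $1\le i\le\Delta$ give
\[
\bE[S_j(S_N-S_j)]\ge\tfrac12\bE\Delta\ge\tfrac12\eta N-C\sqrt N.
\]
So some limit process has correlated increments, and (d) fails.

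\subsection{Failure of the central limit theorem}\label{sec:fail}
We keep the notation of Section~\ref{sec:wip}. Put
\[
K^-=[0,\,j-\eta N/4],\qquad K^+=[j+\eta N/4,\,N-1],
\]
and
\[
R_N=\sum_{k\in K^-}\sum_{l\in K^+}\sin\Bigl(\frac{h_k-h_l}{\sqrt N}\Bigr)\kappa_{kl}.
\]

\smallskip\noindent\emph{Step 1: $\Var R_N\ge cN^2$ for infinitely many $N$.}
Let $E_\pm$ be the event that $\max_{n\le N}|W_n|\le3\sqrt N$ and
\[
|W_l-W_k\mp2\sqrt N|\le\sqrt N/2\quad\text{for all }k\in K^-,\ l\in K^+.
\]
The variances of the steps of $W$ are bounded below. Along a subsequence, $W_{Nt}/\sqrt N$ therefore converges to a Brownian motion with a bi-Lipschitz time change. The event $E_\pm$ occurs when $W_{Nt}/\sqrt N$ is uniformly close to the piecewise linear path that equals $0$ before $t_*-\eta/8$ and $\pm2$ after $t_*+\eta/8$. Hence $\bP(E_\pm)\ge p_*$ for some $p_*>0$ and all large $N$ in the subsequence.

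If $\kappa_{kl}\ne0$, then $H_k=H_l$, and so $h_k-h_l=W_l-W_k$. On $E_\pm$, every nonzero term of $\pm R_N$ is therefore at least $\frac12\sin3>0$. Moreover $\Delta\ge\eta N-6\sqrt N$ on $E_\pm$, and $|t_i^\pm-j|\ge i$. So the pairs $(t_i^-,t_i^+)$ with $\eta N/4\le i\le\eta N-6\sqrt N$ all contribute. Thus $\pm R_N\ge cN$ on $E_\pm$, which proves the claim.

\smallskip\noindent\emph{Step 2: construction of an observable.}
For real sequences $w,w'$ let
\[
Q_N(w,w')=\sum_{k,l<N}w_kw'_l\kappa_{kl},\qquad Q_N[w]=Q_N(w,w).
\]
By the addition formula for the sine, $R_N$ is the difference of two such expressions with $|w_k|,|w_k'|\le1$. Furthermore,
\[
2Q_N(w,w')=Q_N[3+w+w']-Q_N[3+w]-Q_N[3+w']+Q_N[3].
\]
So for infinitely many $N$ there is a sequence $w^{(N)}$ with values in $[1,5]$ such that $\Var Q_N[w^{(N)}]\ge cN^2$. Choose such integers $N_1<N_2<\cdots$ with $N_{n-1}/N_n\to0$. Put $N_0=0$, and $w_k=w_k^{(N_n)}$ for $N_{n-1}\le k<N_n$. By Proposition~\ref{prop:vol}, $\|\sum_l|\kappa_{kl}|\|_2\le C$ for all $k$. Changing the first $N_{n-1}$ weights thus changes $Q_{N_n}$ by $O(N_{n-1})$ in $L^2$.

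Let $g^*=(w_k\psi)_{k\ge0}$. For this observable $U_N=0$ and $V_N=Q_N[w]$. By Proposition~\ref{prop:mix}(b),
\[
\cum_4(S_N)=3\Var V_N+\bE\cum_4(F_N\mid\epsilon)=3\Var V_N+O(N).
\]
Hence $g^*$ belongs to
\[
\mathcal U=\Bigl\{g\in\cG\colon\limsup_{N\to\infty}N^{-2}|\cum_4(S_N)|>0\Bigr\}.
\]
Every $g\in\mathcal U$ has a limit law with nonzero fourth cumulant, so it violates the CLT. By \eqref{eq:psi}, $g^*$ satisfies $\sigma_N^2\ge N/2$.

\smallskip\noindent\emph{Step 3: $\mathcal U$ is open and dense.}
By \eqref{eq:basic}, the quartic forms $g\mapsto N^{-2}\cum_4(S_N)$ come from uniformly bounded $4$-linear forms on $\cG$. Hence $\mathcal U$ is open. Let $g\in\cG$. Along a suitable subsequence, the values of these forms at $g+tg^*$ converge to a polynomial in $t$ whose coefficient of $t^4$ is nonzero. So $g+tg^*\in\mathcal U$ for all but at most four values of $t$. This finishes the proof of Theorem~\ref{thm:crit}. \qed

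\begin{proof}[Proof of Corollary~\ref{cor}]
If $h_n/n\to\chi$, then $\max_{n\le N}|h_n-\chi n|=o(N)$, and so $\Lambda_N=o(N)$. With Birkhoff's theorem this gives (a). If $A$ lies on one side of $\frac1{2M}$, then $h$ is monotone and $\Lambda_N=0$. Otherwise choose $a,a'\in A$ with $a>\frac1{2M}>a'$. Repeatedly use $n$ copies of $a$ followed by $n$ copies of $a'$, with $n$ larger than the time already elapsed. Then $\limsup\Lambda_N/N>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:slow}}\label{sec:slow}

In this section $g_k=g$ does not depend on $k$. We first show that the sum $B_J$ in \eqref{eq:BJ} is determined, to leading order, by the parameters seen at the times $t_i^\pm$. Both parts of the theorem follow from this.

\subsection{A formula for the echo}
Let $c_{kl}$ and $r$ be as in Section~\ref{sec:fluct}, or let $c_{kl}=\one\{D(k,l)=0\}$ and $r=1$. For any interval $J\subset[0,N)$ and any $j\in J$, define $B_J$ by \eqref{eq:BJ}. Put $p_n=p_1$ for $n\le0$. Given a function $\Phi$ on $[\delta,1-\delta]^{2L}$, we abbreviate
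\[
\Phi\langle t,t'\rangle=\Phi(p_{t-L+1},\dots,p_t;\ p_{t'+1},\dots,p_{t'+L}).
\]

\begin{lemma}\label{lem:echo}
For each $L\ge1$ there is a continuous function $\Phi_L$, independent of $N$, $J$, $j$ and the parameter sequence, such that
\[
\Bigl\|B_J-\sum_{i=0}^{\Delta}\Phi_L\langle t_i^-,t_i^+\rangle\Bigr\|_2\le C_rNL^{-1/2}+C_{r,L}\sqrt N.
\]
\end{lemma}

\begin{proof}
Let $B_i$ be the part of $B_J$ that comes from pairs of index $i$, and put $u=3r+1$. By \eqref{eq:median}, a pair that contributes to $B_{i+r}$ satisfies
\[
t^-_{i+u}<k\le t_i^--r,\qquad t_i^+\le l\le t^+_{i+u}-r.
\]
The stacks at times $t_i^-$ and $t_i^+$ coincide, so $c_{kl}$ is unchanged when the excursion between these times is cut out. Consequently $B_{i+r}$ is a fixed function of the steps and parameters at the times in $(t^-_{i+u},t_i^-]$ and $(t_i^+,t^+_{i+u}]$, provided that $t^\pm_{i+u}\in J$. This function is continuous in the parameters.

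Call $i$ \emph{inner} if $t_i^--L$ and $t_i^++L$ lie in $J$. Let $B_i'=B_{i+r}$ if $i$ is inner and $|t^\pm_{i+u}-t_i^\pm|\le L$ for both signs, and let $B_i'=0$ otherwise. Let $\mathcal F_i$ be generated by $t_i^\pm$ and the steps between these times. Then $B_i'$ is bounded by $CL^2$ and is $\mathcal F_{i+u}$-measurable. By the strong Markov property,
\[
\bE[B_i'\mid\mathcal F_i]=\Phi_L\langle t_i^-,t_i^+\rangle\,\one\{i\text{ is inner}\}.
\]
Here $\Phi_L$ is a finite sum, over the possible values of $2L$ steps, of continuous functions. The differences $B_i'-\bE[B_i'\mid\mathcal F_i]$ are orthogonal when their indices differ by at least $u$. So their sum has $L^2$ norm at most $C_{r,L}\sqrt N$.

At most $2L$ indices $i\le\Delta$ are not inner. On each side, a given step lies between $t_i^\pm$ and $t_{i+u}^\pm$ for at most $u$ values of $i$. So at most $2uN/L$ inner indices have $|t^\pm_{i+u}-t_i^\pm|>L$ for some sign. The Cauchy--Schwarz inequality now gives
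\[
\Bigl|B_J-\sum_iB_i'\Bigr|\le C\Bigl(r+2L+\frac{2uN}L\Bigr)^{1/2}\Bigl(\sum_{i\le N}n_i(r)^2\Bigr)^{1/2}.
\]
We conclude by Lemma~\ref{lem:pairs}.
\end{proof}

\subsection{Variation below the threshold}
We prove (a). By Proposition~\ref{prop:mix}(d), it suffices to show that $\Var V_N=o(N^2)$. The bounds \eqref{eq:scale} are summable in $s,s'$, so we may fix $s$ and $s'$. They also show that the scales with $2^t\le\vartheta N$ contribute at most $C_r(\sqrt\vartheta N+\sqrt N\log N)$ to the standard deviation. For fixed $\vartheta>0$, the remaining scales contain a bounded number of intervals. It is therefore enough to prove that $\Var B_J=o(N^2)$ uniformly in $J$ and $j$.

Define the nonrandom times $\bar t_i^\pm$ like $t_i^\pm$, with $h$ in place of $H$. Let $y=\lceil A\sqrt N\rceil$. With probability at least $1-4e^{-A^2/2}$ we have $\max_{n\in J}|W_n-W_j|\le y$. On this event $|\Delta-\bar\Delta|\le y$, and for $y\le i\le\bar\Delta-y$ both $t_i^\pm$ and $\bar t_i^\pm$ lie between $\bar t^\pm_{i-y}$ and $\bar t^\pm_{i+y}$. A given step belongs to at most $2y$ of these intervals. Hence, for $|e|\le L$,
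\[
\sum_{y\le i\le\bar\Delta-y}\bigl|p_{t_i^\pm+e}-p_{\bar t_i^\pm+e}\bigr|\le2y\sum_{k\le N+L}|p_{k+1}-p_k|=o(N).
\]
The function $\Phi_L$ is bounded and uniformly continuous. So on this event the sum in Lemma~\ref{lem:echo} differs by $o(N)$ from the nonrandom number $\sum_{i\le\bar\Delta}\Phi_L\langle\bar t_i^-,\bar t_i^+\rangle$. Both sums are always at most $C_{r,L}N$ in absolute value. Letting $N$, then $A$, then $L$ tend to infinity proves (a).

\subsection{Variation at the threshold}
We prove (b). Fix $0<\vartheta\le\min\{\eta/4,1/6\}$, and put
\[
\phi(x)=2-\vartheta(2+\cos x).
\]
Then $1/\phi$ is $\vartheta$-Lipschitz and takes values in $(\frac12,\frac12+\vartheta]$. For large $n$ and $1\le i\le n$, let $\chi_i=\min\{1,(i-1)n^{-3/4},(n-i)n^{-3/4}\}$. Starting from $y_0=0$, define
\[
\pi_i=\frac12+\chi_i\Bigl(\frac1{\phi(y_{i-1}/\sqrt n)}-\frac12\Bigr),\qquad y_i=y_{i-1}+2\pi_i-1.
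\]
We have $\pi_1=\pi_n=\frac12$ and $|\pi_{i+1}-\pi_i|\le2\vartheta n^{-1/2}$. Let $(p_k)$ be a concatenation of blocks
\[
\pi_n,\dots,\pi_1,\ 1-\pi_1,\dots,1-\pi_n,
\]
where $n$ grows so fast that the total length of the earlier blocks is $o(n)$ and at most $2n$. Then $a_k=p_k/M$ satisfies the required inequalities.

Let $N$ be the end of a block, $j=N-n$ and $J=[N-2n,N-1]$. For $0\le e\le n$,
\[
H_j-H_{j\pm e}=y_e+W_e^\pm,
\]
where $W^+$ and $W^-$ are independent centered walks with step variances $4\pi_e(1-\pi_e)$. Apart from $O(n^{3/4})$ steps, $y_e/\sqrt n$ is the Euler scheme with step $n^{-1/2}$ for the positive periodic vector field $2/\phi-1$. Each period therefore takes $(c+o(1))\sqrt n$ steps and adds $(c'+o(1))\sqrt n$ to the variance, for some $c,c'>0$. So there are $\alpha,\beta>0$ such that, uniformly in $e$,
\[
y_e=\alpha e+o(n),\qquad\Var W_e^\pm=\beta e+o(n).
\]
In particular, $W^\pm_{nt}/\sqrt n$ converge to independent Brownian motions with variance $\beta t$.

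Take $g=\psi$, and apply Lemma~\ref{lem:echo} with $c_{kl}=\one\{D(k,l)=0\}$. In its proof, $B_{i+1}$ is the product of the numbers of visits that the two walks make to the level $H_j-i-1$ before they go below it. Suppose that the parameters equal $\pi$ on the left and $1-\pi'$ on the right, with $\pi,\pi'$ in the range of $1/\phi$. Both walks then drift downward, and the two numbers are independent geometric variables with means $1/\pi$ and $1/\pi'$. Hence $\Phi_L\to1/(\pi\pi')$ as $L\to\infty$, uniformly in $\pi$ and $\pi'$.

The actual parameters vary by $o(1)$ in $L$ steps. If $t_i^\pm=j\pm e$, then $y_e=i-W_e^\pm$. Thus $e=i/\alpha+o(n)$ uniformly in $i\le\Delta$, and $\Delta=\alpha n+o(n)$, both in probability. Letting $n\to\infty$ and then $L\to\infty$ in Lemma~\ref{lem:echo}, we obtain
\[
\frac{B_J}n=\frac1n\sum_{i\le\alpha n}\phi\biggl(\frac{i-W^-_{\lfloor i/\alpha\rfloor}}{\sqrt n}\biggr)\phi\biggl(\frac{i-W^+_{\lfloor i/\alpha\rfloor}}{\sqrt n}\biggr)+o(1)
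\]
in probability. Expand the product. The terms that oscillate with $i/\sqrt n$ average to zero, because the processes $W^\pm_{nt}/\sqrt n$ are tight in $C[0,1]$. What remains gives
\[
\frac{B_J}n\longrightarrow\alpha(2-2\vartheta)^2+\frac{\alpha\vartheta^2}2\int_0^1\cos\bigl(\sqrt{2\beta}\,\mathsf B_t\bigr)\,dt\quad\text{in law}.
\]

By \eqref{eq:psi}, $V_N-B_J$ consists of the pairs within one half of $J$ and the pairs that involve an earlier time. The latter contribute $o(n)$ in $L^1$. On each half of $J$ the function $h$ is monotone. So by Proposition~\ref{prop:var}, applied to shifted parameter sequences, the former contribute a nonrandom number of size $O(n)$, up to $o(n)$ in $L^2$. After passing to a subsequence, $V_N/N$ converges in law to
\[
\mathcal V=c_1+c_2\int_0^1\cos(c_3\mathsf B_t)\,dt
\]
with $c_1,c_2,c_3>0$. Since $U_N=0$, Proposition~\ref{prop:mix}(c) gives \eqref{eq:limit}. The fourth cumulant of the limit is $3\Var\mathcal V>0$. Step~3 of Section~\ref{sec:fail}, carried out in $C^\theta(X)$ with $g^*=\psi$, gives the open dense set. Finally, $\sigma_N^2\ge N/2$ by \eqref{eq:psi}. Theorem~\ref{thm:slow} is proved. \qed

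\section{Proof of Theorem~\ref{thm:smooth}}\label{sec:smooth}

The base point $x$ now plays the role of $\epsilon$, and mixing on $Y$ replaces the independence of the digits. Constants may depend on $\Gamma$ and $\theta$.

\subsection{The tree and the cumulants}
Write $x=\sum_{n\ge1}\omega_n100^{-n}$ with independent uniform digits, and let $x_k=100^kx\bmod1$. Put
\[
W_n=\sum_{k<n}\cos2\pi x_k,\qquad H_n=h_n+W_n,
\]
so that $|H_{n+1}-H_n|\le2$. The terms of $W_n$ are bounded reverse martingale differences. Hence $\bE\max_{n\le N}|W_n|\le C\sqrt N$. It is classical that $W_{Nt}/\sqrt N$ converges to a Brownian motion with variance $t/2$ \cite[Section~21]{Bil68}.

Define $D$, $b_k$, $\Delta$, $t_i^\pm$ and the index by the same formulas as before. By induction, the fiber map from time $k$ to time $l\ge k$ is
\begin{equation}\label{eq:gamma}
\gamma_{kl}=\begin{pmatrix}e^{(H_l-H_k)/2}&\sum_{n=k}^{l-1}e^{(H_k+H_l)/2-H_n}\\0&e^{(H_k-H_l)/2}\end{pmatrix}.
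\end{equation}
All terms are positive, so its operator norm satisfies
\begin{equation}\label{eq:norm}
e^{D(k,l)/2}\le\|\gamma_{kl}\|\le(l-k+2)\,e^{D(k,l)/2}.
\end{equation}

Proposition~\ref{prop:vol} remains true. Indeed, changing $\omega_n$ from $0$ to $50$ decreases $\cos2\pi x_{n-1}$ by more than $1.9$. It changes the earlier terms by less than $0.1$ in total, and it does not change the later terms. Given the digits after $\omega_k$, Lemma~\ref{lem:green} therefore applies to $z_n=H_{k-n}-H_k+r$, as a function of $\omega_k,\omega_{k-1},\dots$. In the forward direction, apply it to $z_n=H_{k+n}-H_k+r+1$, evaluated with the digits after $\omega_{k+n}$ set to zero. This truncation changes $z_n$ by less than $0.1$.

We use the theorem of Bj\"orklund, Einsiedler and Gorodnik on multiple mixing \cite[Theorem~1.1]{BEG20}. For each $n\ge2$ there are $C_n,c_n>0$ such that, for all $\gamma_1,\dots,\gamma_n\in\mathrm{SL}_2(\bR)$ and all smooth functions $u_1,\dots,u_n$ on $Y$,
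\begin{equation}\label{eq:BEG}
\biggl|\int\prod_iu_i(\gamma_iy)\,d\nu-\prod_i\int u_i\,d\nu\biggr|\le C_n\Bigl(\min_{i\ne i'}\|\gamma_i\gamma_{i'}^{-1}\|\Bigr)^{-c_n}\prod_i\|u_i\|.
\end{equation}
There $\|u_i\|$ is a Sobolev norm of an order depending on $n$. After mollifying and decreasing $c_n$, we may use $C^\theta$ norms instead.

Following \cite{BG20}, we deduce that for $n\ge2$ the conditional joint cumulants satisfy
\begin{equation}\label{eq:cum}
|\cum(\xi_{k_1},\dots,\xi_{k_n}\mid x)|\le C_n\|g\|^n\exp\Bigl(-c_n\max_{i,i'}D(k_i,k_{i'})\Bigr).
\end{equation}
Let $d$ be the diameter of $\{k_1,\dots,k_n\}$ for the pseudometric $\log\|\gamma_{kl}\|$. We may assume $d>0$. For a small $\vartheta>0$, join points at distance at most $\vartheta^ed/n$, for $e=1,\dots,n$. Each of these $n$ graphs has between $2$ and $n$ components, so two consecutive graphs have the same components. This gives $t\ge\vartheta^nd/n$ and at least two clusters, of diameter at most $n\vartheta t$, at mutual distance greater than $t$. Composition with $\gamma$ multiplies a H\"older norm by at most $C\|\gamma\|^2$. So by \eqref{eq:BEG}, every joint moment of a subfamily factors over the clusters, up to a relative constant times $e^{(2n^2\vartheta-c)t}$. The cumulant of moments that factor exactly is zero. Taking $\vartheta$ small and using \eqref{eq:norm}, we get \eqref{eq:cum}.

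Let $U_N=\bE[S_N\mid x]$ and $F_N=S_N-U_N$. Let $\kappa_{kl}$ be the conditional covariance of $\xi_k$ and $\xi_l$ given $x$, and put $V_N=\sum_{k,l<N}\kappa_{kl}$. By \eqref{eq:cum} and Proposition~\ref{prop:vol},
\begin{equation}\label{eq:smoothcum}
|\kappa_{kl}|\le C\|g\|^2e^{-cD(k,l)},\qquad\|\cum_n(F_N\mid x)\|_q\le C_{n,q}\|g\|^nN.
\end{equation}
The terms of $U_N$ are uniformly H\"older functions of $x_k$. Telescoping over the digits as in Section~\ref{sec:coding}, we can apply Lemma~\ref{lem:stein} to $U_N$ with $\Theta_n=O(N)$. So every limit law of $U_N/\sqrt N$ is normal, and \eqref{eq:basic} follows as in Proposition~\ref{prop:mix}.

\subsection{Sufficiency}
Assume that $\Lambda_N=o(N)$. We claim that $\|V_N-\bE V_N\|_1=o(N)$.

Let $k\le j\le l<N$ satisfy $D(k,l)\le r$, where $r\ge1$, and let $i$ be the integer part of the index of this pair. The minima of $H$ on $[k,j]$ and on $[j,l]$ differ by at most $r$. Hence $t_i^+\in[k,l]$ and $H_{t_i^+}\le\min_{[k,l]}H+r+1$. It follows that $k$ and $l$ are within $D$-distance $2r+1$ of $t_i^+$. A given time equals $t_i^+$ for at most two values of $i$. So the number of such pairs is at most
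\[
\sum_{i\le\Delta}b_{t_i^+}(2r+1)^2\le(1+\Delta)^{1/2}\Bigl(2\sum_{n<N}b_n(2r+1)^4\Bigr)^{1/2}.
\]
Its expectation is at most $Cr^6(\Lambda_N+\sqrt N)^{1/2}N^{1/2}$. By \eqref{eq:smoothcum}, we get $\bE\sum_{k\le j\le l<N}|\kappa_{kl}|=o(N)$ uniformly in $j$.

Now fix $n$, and cut $[0,N)$ into $n$ blocks of nearly equal length. The pairs in different blocks contribute $o(N)$ to $V_N$ in $L^1$. The sum over the pairs in one block $[j,j')$ has $L^2$ norm $O(N/n)$, and depends only on the digits after $\omega_j$. Set the digits after $\omega_{j'}$ to zero in this sum. The modified sums of different blocks are independent.

The modification changes $D$ by less than $1$ within the block. So the pairs $k\le l$ with $l>j'-\log^2N$ contribute $O(\log^2N)$ in $L^2$, both before and after it. Each other term changes by $O(N^{-3})$. If $D(k,l)>\log^{3/2}N$, this follows from \eqref{eq:smoothcum}. Otherwise it follows from \eqref{eq:norm} and H\"older continuity. Indeed, $x_k$ and $x_l$ move by $O(100^{-\log^2N})$, and the entries of \eqref{eq:gamma} suffer a relative change of the same size. Therefore
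\[
\|V_N-\bE V_N\|_1\le o(N)+CN/\sqrt n.
\]
Since $n$ is arbitrary, the claim follows.

By \eqref{eq:smoothcum}, the conditional cumulants of $F_N/\sqrt N$ of order at least three tend to zero in probability. The method of moments, applied along almost surely convergent subsequences, gives
\[
\bE\bigl[e^{\mathrm itF_N/\sqrt N}\mid x\bigr]-e^{-t^2\bE V_N/(2N)}\longrightarrow0\quad\text{in probability}.
\]
As $U_N$ is a function of $x$ with normal limit laws, $g$ satisfies the CLT.

\subsection{Necessity}
Suppose that $\Lambda_N\ne o(N)$. Take $\eta$, $j$, $K^\pm$, $E_\pm$ and $p_*$ as in Sections~\ref{sec:wip} and~\ref{sec:fail}. We will find a Lipschitz function $\psi$ on $Y$, with zero mean, whose conditional covariances $\kappa_{kl}$ satisfy $\Var R_N\ge cN^2$. Steps~2 and~3 of Section~\ref{sec:fail} then apply, with \eqref{eq:smoothcum} in place of Proposition~\ref{prop:mix}(b), and produce the open dense set.

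On $E_\pm$, consider the pairs $(k,l)=(t_i^-,t_i^+)$ for even $i$ with $\eta N/2\le i\le\eta N-6\sqrt N$. For large $N$ there are at least $\eta N/5$ of them. They lie in $K^-\times K^+$, and their times $k$ are distinct. For each of them $|H_k-H_l|\le2$, and $D(k,n)\le H_n-H_k+4$ for $k\le n\le l$. So the upper right entry of $\gamma_{kl}$ is at most $e^5d_k$, where
\[
d_k=\sum_{n\ge0}e^{-D(k,n)},\qquad\bE d_k\le C.
\]
By Markov's inequality there is a constant $K$ such that, with probability at least $1-p_*/4$, at most $\eta N/10$ times $k<N$ have $d_k>K$. On the intersection of this event with $E_\pm$, at least $\eta N/10$ pairs in $K^-\times K^+$ have $\gamma_{kl}\in\mathcal K$. Here $\mathcal K$ is a fixed compact subset of the two-dimensional group of upper triangular matrices with positive diagonal. We may assume that it contains the identity.

Let $\mathcal O$ be a compact neighborhood of the identity in this group, and let $y_0\in Y$. For small $\varrho>0$ let $u\colon Y\to[0,1]$ be $\varrho^{-1}$-Lipschitz, equal to $1$ within distance $\varrho$ of $\mathcal K\mathcal Oy_0$, and equal to $0$ beyond distance $2\varrho$. The set $\mathcal K\mathcal Oy_0$ lies in a compact piece of an immersed surface, and $\dim Y=3$. Hence $\int u\,d\nu\le C\varrho$. Every $\gamma\in\mathcal K$ maps the $c\varrho$-neighborhood of $\mathcal Oy_0$ into $\{u=1\}$, so $\int u(y)u(\gamma y)\,d\nu\ge c\varrho$.

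Put $\psi=u-\int u\,d\nu$. For small $\varrho$ we get $\kappa_{kl}\ge c\varrho$ whenever $\gamma_{kl}\in\mathcal K$. For all pairs, $u\ge0$ and \eqref{eq:smoothcum} give
\[
\kappa_{kl}\ge-C\min\{\varrho^2,\ \varrho^{-2}e^{-cD(k,l)}\}\ge-C\varrho^{3/2}e^{-cD(k,l)/8},
\]
with constants independent of $\varrho$. By Proposition~\ref{prop:vol} and Markov's inequality, the negative parts of the $\kappa_{kl}$, $k,l<N$, sum to at most $C\varrho^{3/2}N$ with probability at least $1-p_*/4$.

For fixed $\varrho$, the pairs with $D(k,l)>\sqrt N/2$ contribute $o(1)$ to $R_N$. On $E_\pm$, every other pair in $K^-\times K^+$ satisfies
\[
\pm\frac{h_k-h_l}{\sqrt N}=\pm\frac{(W_l-W_k)+(H_k-H_l)}{\sqrt N}\in[1,3].
\]
So for each sign, $\pm R_N\ge(c\varrho-C\varrho^{3/2})N-o(1)$ with probability at least $p_*/2$. Fixing $\varrho$ small gives $\Var R_N\ge cN^2$, and Theorem~\ref{thm:smooth} follows. \qed

\end{document}
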